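\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\d{\partial_b}
\def\ii{\sqrt{-1}\,}
\def\ov{\overline}
\def\Sp{\mathbb{S}^{2m+1}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Vol{\operatorname{Vol}}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Stability of the Obata-type Theorem in CR Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang showed that the CR sphere is the only closed pseudohermitian manifold of dimension $2m+1\geq 5$ which attains Greenleaf's lower bound for the first eigenvalue of the sublaplacian. We study manifolds which almost attain it. With no further condition on the torsion, we prove that the number of eigenvalues approaching the bound can be $1,2,4,6,\dots,2m+2$ and no other positive integer. If $2m+1$ eigenvalues approach the bound, then the whole spectrum converges to that of the sphere, and the index $2m+1$ is optimal. If in addition the torsion is bounded, the manifold is diffeomorphic to the sphere.
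\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Lichnerowicz and Obata, a closed Riemannian $n$-manifold with $Ric\geq n-1$ has $\lambda_1\geq n$, with equality only for the round sphere. Anderson \cite{An} showed that $\lambda_1$ can be arbitrarily close to $n$ on manifolds which are not spheres. A stable version of Obata's theorem must therefore involve several eigenvalues. Petersen \cite{P} found one using $\lambda_{n+1}$, and Aubry \cite{Au} lowered the index. The diffeomorphism below comes from the work of Cheeger and Colding \cite{ChC}.

\begin{theorem}[Petersen, Aubry]\label{PA}
If $(M^n,g)$ is closed, $Ric\geq n-1$ and $\lambda_n$ is sufficiently close to $n$, then $M$ is Gromov-Hausdorff close and diffeomorphic to $\mathbb{S}^n$. The closeness fails if $\lambda_n$ is replaced by $\lambda_{n-1}$.
\end{theorem}

Throughout the paper $(M,\theta)$ is a closed, connected, strictly pseudoconvex pseudohermitian manifold of dimension $2m+1\geq5$, and $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ is the spectrum of $-\Delta_b$. We scale the Lichnerowicz-type condition to read
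\begin{equation}\label{hyp}
Ric(X,X)-\frac{m+1}{2}Tor(X,X)\geq (m+1)|X|^2,\qquad X\in T^{1,0}(M).
\end{equation}
The model is $\Sp\subset\mathbb{C}^{m+1}$ with the contact form $\ii\ov\partial|z|^2$. Its first eigenvalue is $m$, with multiplicity $2m+2$.

\begin{theorem}[Greenleaf \cite{G}, Li-Luk \cite{LL}, Li-Wang \cite{LW}]\label{LWthm}
If \eqref{hyp} holds, then $\lambda_1\geq m$. If $\lambda_1=m$, then $(M,\theta)$ is equivalent to $\Sp$.
\end{theorem}

The rigidity statement is the main theorem of Li and Wang. It had been obtained by Chang and Chiu \cite{CC} for zero torsion, and by Ivanov and Vassilev \cite{IV} for divergence-free torsion. See \cite{IV3} for dimension three and \cite{LSW} for the Kohn Laplacian. These papers concern exact equality. Analogues of Theorem \ref{PA} are known in K\"ahler geometry \cite{CWZ,HW}, but we know of none for pseudohermitian manifolds with torsion.

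When the torsion $A$ vanishes, \eqref{hyp} is a Ricci bound for an adapted Riemannian metric, and Theorem \ref{PA} is available. In general the Ricci tensor of that metric contains $-|A|^2$ and $\nabla A$, which \eqref{hyp} does not control. The argument of \cite{LW} is not uniform either, since it depends on $\sup|\mathrm{div}A|$.

Consider a sequence $M_\nu$ of manifolds of dimension $2m+1$ satisfying \eqref{hyp}. We say that it has \emph{limiting multiplicity} $d\geq1$ if $\lambda_d(M_\nu)\to m$ and $\liminf\lambda_{d+1}(M_\nu)>m$. The next two theorems assume no bound on the torsion or the volume, and no upper bound on the curvature.

\begin{theorem}\label{mult}
Every sequence satisfying \eqref{hyp} with $\lambda_1\to m$ has a subsequence with a limiting multiplicity. The limiting multiplicities which occur are exactly
\[
d=1,\ 2,\ 4,\ 6,\ \dots,\ 2m+2 .
\]
\end{theorem}

Thus $\lambda_{2j+1}\to m$ implies $\lambda_{2j+2}\to m$ for every $j\geq1$, but not for $j=0$. Also $\lambda_{2m+3}\geq m+c(m)$ with $c(m)>0$. Our main result is the following stable form of Theorem \ref{LWthm}.

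\begin{theorem}\label{Main}
Suppose that the $M_\nu$ satisfy \eqref{hyp} and $\lambda_{2m+1}(M_\nu)\to m$. Then
\[
\lambda_k(M_\nu)\to\lambda_k(\Sp)\quad\text{for every }k.
\]
Moreover $A_{\alpha\beta}$ and $R_{\alpha\ov\beta}-(m+1)\delta_{\alpha\beta}$ tend to zero in measure with respect to the normalized volume. The spectral convergence fails if $\lambda_{2m+1}$ is replaced by $\lambda_{2m}$.
\end{theorem}

With a bound on the torsion, but none on its derivatives, we also obtain a differentiable sphere theorem.

\begin{theorem}\label{sphere}
For $m\geq2$ and $\Lambda,\delta>0$ there is $\varepsilon>0$ with the following property. If $(M,\theta)$ satisfies \eqref{hyp}, $|A|\leq\Lambda$ and $\lambda_{2m+1}\leq m+\varepsilon$, then $M$ is diffeomorphic to $\Sp$ and $|\Vol(M)-\Vol(\Sp)|<\delta$.
\end{theorem}

We have not been able to decide whether $\varepsilon$ can be taken independent of $\Lambda$. Our proofs use sequences and give no rate of convergence.

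The main difficulty is that the Bochner formula does not control the Reeb derivative $u_0$ of an eigenfunction $u$. Consequently $|\nabla u|^2$ has no uniform Sobolev bound. We overcome this with two divergence identities for a \emph{pair} of eigenfunctions. They bound $u_0$ where the two gradients are independent, and they show that the remaining set has small capacity. Away from that set we use weak forms of the pointwise relations between $A$ and $\nabla u$ found in \cite{LW,IV}.

Section 2 collects the formulas we need, and Section 3 contains uniform estimates for eigenfunctions. In Section 4 we deduce Theorem \ref{Main} and the restriction on $d$ from one lemma, which is proved in Section 5. Theorem \ref{sphere} is proved in Section 6. Section 7 contains the examples which complete Theorems \ref{mult} and \ref{Main}. They also show that the coefficient $\frac{m+1}{2}$ in \eqref{hyp} cannot be lowered.

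\section{Preliminaries}

We use the conventions of \cite{LW}; see also \cite{DT,Lee}. Indices refer to a local unitary frame and the Tanaka-Webster connection, and the index $0$ refers to the Reeb field $T$. We write $\nabla$ for horizontal derivatives. Thus $\Delta_bu=u_{\alpha,\ov\alpha}+u_{\ov\alpha,\alpha}$ and $|\nabla u|^2=|\d u|^2+|\ov\partial_b u|^2$. The $W^{1,2}$ norm is $\|u\|_2+\|\nabla u\|_2$.

Unless a volume element is displayed, integrals are taken with respect to the probability measure proportional to $\theta\wedge(d\theta)^m$. The measure of a set $U$ is $|U|$. Constants $C$ are independent of the manifold.

For $(1,0)$-forms put $\langle\sigma,\sigma'\rangle=\sigma_\alpha\ov{\sigma'_\alpha}$ and
\[
(L\sigma)_\alpha=R_{\alpha\ov\beta}\sigma_\beta+(m+1)\ii A_{\alpha\beta}\ov{\sigma_\beta}-(m+1)\sigma_\alpha .
\]
The real linear operator $L$ is symmetric for $\Re\langle\cdot,\cdot\rangle$, and \eqref{hyp} says that $L\geq0$. To a real function $u$ we attach
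\[
B_{\alpha\beta}=u_{\alpha,\beta},\qquad f=\frac{\Delta_bu}{2m}+\frac{\ii}{2}u_0,\qquad E_{\alpha\ov\beta}=u_{\alpha,\ov\beta}-f\delta_{\alpha\beta},
\]
as well as $e_\alpha=E_{\alpha\ov\beta,\beta}$, $p=|\d u|^2$ and $Q=\ii A_{\alpha\beta}u_{\ov\alpha}u_{\ov\beta}$. The tensor $E$ is Hermitian and trace-free, and
\begin{equation}\label{dp}
p_\alpha=\bar fu_\alpha+B_{\alpha\beta}u_{\ov\beta}+E_{\alpha\ov\beta}u_\beta .
\end{equation}

\begin{proposition}
Every real function $u$ satisfies
\begin{align}
B_{\alpha\beta,\gamma}-B_{\alpha\gamma,\beta}&=\ii(A_{\alpha\gamma}u_\beta-A_{\alpha\beta}u_\gamma),\label{curl}\\
(\bar f)_\alpha&=-\ii A_{\alpha\beta}u_{\ov\beta}+\tfrac{1}{m-1}e_\alpha,\label{df}\\
B_{\alpha\beta,\ov\beta}+\tfrac{m+2}{m-1}e_\alpha&=\tfrac{m+1}{m}(\Delta_bu+mu)_\alpha+(L\d u)_\alpha .\label{div}
\end{align}
\end{proposition}

\begin{proof}
We use the commutation rules in \cite[Proposition 3]{LW}, one of which is \eqref{curl}. Formula \eqref{df}, which goes back to Graham and Lee \cite{GL}, is the conjugate of the trace over $\alpha,\beta$ of
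\[
u_{\alpha,\ov\beta\ov\gamma}-u_{\alpha,\ov\gamma\ov\beta}=\ii(\delta_{\alpha\beta}A_{\ov\gamma\ov\sigma}-\delta_{\alpha\gamma}A_{\ov\beta\ov\sigma})u_\sigma .
\]
Finally we have
\begin{gather*}
B_{\alpha\beta,\ov\beta}=e_\alpha+f_\alpha+m\ii u_{\alpha,0}+R_{\alpha\ov\beta}u_\beta,\\
\ii u_{\alpha,0}=(f-\bar f)_\alpha-\ii A_{\alpha\beta}u_{\ov\beta}.
\end{gather*}
Substituting $f=\Delta_bu/m-\bar f$ and \eqref{df} gives \eqref{div}.
\end{proof}

Multiplying \eqref{div} by $u_{\ov\alpha}$ and integrating gives Greenleaf's formula
\begin{equation}\label{Gr}
\int|B|^2+\tfrac{m+2}{m-1}|E|^2+\Re\langle L\d u,\d u\rangle=\tfrac{m+1}{2m}\int(\Delta_bu)^2-m|\nabla u|^2 .
\end{equation}
Multiplying \eqref{df} by $\omega u_{\ov\alpha}$, where $\omega$ is a Lipschitz function, gives
\begin{equation}\label{Reeb}
\int m\omega\bar f^2+\bar f\omega_\alpha u_{\ov\alpha}=\int\omega Q+\tfrac1{m-1}\int\omega|E|^2+E_{\alpha\ov\beta}\omega_\beta u_{\ov\alpha}.
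\end{equation}

\section{The estimates on eigenfunctions}

In Sections 3--6 we assume \eqref{hyp}. Let $\phi_0,\phi_1,\dots$ be real orthonormal eigenfunctions. The first lemma is a tool obtained by the heat flow method of Bakry and \'Emery (see \cite{BGL}). Its constants do not matter here.

\begin{lemma}\label{ent}
If $\|\phi\|_2=1$, then $\int\phi^2\log\phi^2\leq C\log(1+C\|\nabla\phi\|_2^2)$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is smooth and positive. Let $\rho=e^{t\Delta_b}\phi^2=e^u$ and $I(t)=\int\rho p$. Put
\[
P=E+\tfrac{\Delta_bu}{2m}\mathrm{Id},\qquad b=\Re B_{\alpha\beta}u_{\ov\alpha}u_{\ov\beta},\qquad q=P_{\alpha\ov\beta}u_{\ov\alpha}u_\beta .
\]
From $\partial_tu=\Delta_bu+2p$ and \eqref{dp} we get
\[
\tfrac12I'=\int\rho\left(\Re(\Delta_bu)_\alpha u_{\ov\alpha}+b+q\right).
\]
With $c=3/(2m+1)<1$, formula \eqref{div} reads
\[
(1-c)B_{\alpha\beta,\ov\beta}+(1+c)P_{\alpha\ov\beta,\beta}=(\Delta_bu)_\alpha+(1-c)((L+m+1)\d u)_\alpha .
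\]
Multiplying by $\rho u_{\ov\alpha}$ and integrating, we obtain
\[
-\tfrac12I'\geq(1-c)(m+1)I+\int\rho\left((1+c)|P|^2-cb+cq\right).
\]
Integrating the divergence of $\rho pu_{\ov\alpha}$ gives $\int\rho(b+q+p\tr P+p^2)=0$. Add $c$ times this identity. Since $|2q+p\tr P|\leq\sqrt{m+8}\,p|P|$, the expression in parentheses becomes at least
\[
(1+c)|P|^2-c\sqrt{m+8}\,p|P|+cp^2\geq\frac{c(5m-8)}{8(m+2)}p^2 .
\]
Hence $I'\leq-a(I+I^2)$ with $a=a(m)>0$. It follows that
\[
\int\phi^2\log\phi^2=2\int_0^\infty I\,dt\leq\frac2a\log(1+I(0)),
\]
and $I(0)=2\|\nabla\phi\|_2^2$.
\end{proof}

By Jensen's inequality, the left side in Lemma \ref{ent} is at least $-2\log\|\phi\|_1$. So we have a Nash inequality. By \cite[Chapter 6]{BGL} there are $q>2$ and $N$, depending only on $m$, such that
\begin{equation}\label{ultra}
\|\phi\|_q\leq C\|\phi\|_{W^{1,2}},\qquad\|e^{t\Delta_b}\phi\|_\infty\leq Ct^{-N}\|\phi\|_2\quad(0<t\leq1).
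\end{equation}
In particular $\sum_ke^{-2\lambda_k}\phi_k^2\leq C$. Thus $\lambda_k\to\infty$ uniformly in $M$, which proves the first sentence of Theorem \ref{mult}.

Suppose that $\|u\|_2$ is bounded and that $u$ is a combination of eigenfunctions with bounded eigenvalues. Then
\begin{equation}\label{bounds}
\|u\|_\infty+\|\Delta_bu\|_\infty+\|B\|_2+\|E\|_2+\|p\|_2\leq C.
\end{equation}
The first four bounds follow from \eqref{ultra} and \eqref{Gr}. For the last one, \eqref{dp} gives
\[
\int p^2=-\Re\int u\,(pu_{\ov\alpha})_{,\alpha}\leq C\int p\,(|B|+|E|+|\Delta_bu|).
\]

The second lemma provides an approximate conjugate function.

\begin{lemma}\label{conj}
Let $u$ be real, and let $w$ solve $\Delta_bw=mu_0$, $\int w=0$. Then $\|\d w+\ii\d u\|_2\leq\|E(u)\|_2$.
\end{lemma}

\begin{proof}
Put $\sigma=\d w+\ii\d u$. Add \eqref{div} for $w$ to $\ii$ times \eqref{div} for $u$. In the torsion term write $w_{\ov\beta}+\ii u_{\ov\beta}=\ov{\sigma_\beta}+2\ii u_{\ov\beta}$ and use \eqref{df}. Since $2m\ii\ov{f(u)}=\Delta_bw+\ii\Delta_bu$, the result is
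\[
\sigma_{\alpha,\beta\ov\beta}+\tfrac{m+2}{m-1}e_\alpha(w)-\tfrac{m}{m-1}\ii e_\alpha(u)=((L+m+1)\sigma)_\alpha .
\]
The trace-free part of $\sigma_{\alpha,\ov\beta}$ is $E(w)+\ii E(u)$. Pairing with $\sigma$, integrating and taking real parts, we find
\[
(m+1)\|\sigma\|_2^2\leq\tfrac m{m-1}\|E(u)\|_2^2-\tfrac{m+2}{m-1}\|E(w)\|_2^2-\|\sigma_{\alpha,\beta}\|_2^2 .\qedhere
\]
\end{proof}

\section{Almost equality case}

Fix a sequence $M_\nu$ with limiting multiplicity $d$. We suppress $\nu$, take all limits as $\nu\to\infty$, and pass to subsequences freely. A \emph{cutoff} is a sequence of Lipschitz functions $0\leq\chi\leq1$ with $\chi\to1$ in $W^{1,2}$. A sequence of real functions $u\in\mathrm{span}(\phi_1,\dots,\phi_d)$ which is bounded in $L^2$ is called \emph{almost extremal}. For such $u$ put
\[
D=|B|+|E|+|\Delta_bu+mu|+|\nabla(\Delta_bu+mu)|.
\]
By \eqref{Gr},
\begin{equation}\label{small}
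\|D\|_2\to0,\qquad\int\Re\langle L\d u,\d u\rangle\to0 .
\end{equation}
Expansion in eigenfunctions gives the following consequence of the gap above $\lambda_d$.
\begin{itemize}
\item[(G)] If $\|h\|_2\leq C$, $\int h\to0$ and $\|\nabla h\|_2^2-m\|h\|_2^2\to0$, then $h-u\to0$ in $W^{1,2}$ for some almost extremal $u$.
\end{itemize}

The next lemma replaces the vanishing of the torsion in \cite{LW}.

\begin{lemma}\label{mainlem}
Suppose $d\geq2$. Let $u$ be almost extremal with $\|u\|_2=1$, and let $w$ be as in Lemma \ref{conj}. Then $\|w\|_2\to1$, and there is a cutoff $\chi$ such that $|\nabla u|\leq C$ on $\supp\chi$ and $\chi(u_0+w)\to0$ in $L^2$.
\end{lemma}

We postpone its proof to Section 5 and draw the consequences first.

\begin{proposition}\label{coord}
If $d\geq2$, then $d=2r$ with $r\leq m+1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{mainlem} to $\phi_1,\dots,\phi_d$, and let $\chi$ be the product of the cutoffs. By Lemma \ref{conj}, each conjugate function satisfies the assumptions of (G). So there is a constant matrix $\mathcal J$, acting on $\mathrm{span}(\phi_1,\dots,\phi_d)$, such that every almost extremal $u$ satisfies
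\begin{equation}\label{J}
\d(\mathcal Ju)+\ii\d u\to0,\qquad\chi(u_0+\mathcal Ju)\to0\quad\text{in }L^2 .
\end{equation}
The first relation shows that $\mathcal J$ is orthogonal and $\mathcal J^2=-1$. Hence $d=2r$.

Choose $z^1,\dots,z^r$ of the form $u+\ii\mathcal Ju$ with $\int z^j\ov{z^l}=\delta_{jl}/(m+1)$. Then $\ov\partial_bz\to0$ and $\chi(z_0-\ii z)\to0$ in $L^2$. With \eqref{small} this gives
\begin{equation}\label{hessz}
\chi\left(|z_{\alpha,\beta}|+|z_{\ov\alpha,\ov\beta}|+|z_{\ov\alpha,\beta}|+|z_{\alpha,\ov\beta}+z\delta_{\alpha\beta}|\right)\to0\quad\text{in }L^2 .
\end{equation}
As in the Riemannian arguments of \cite{P,Au}, consider the Gram matrix
\[
N^{jl}=z^j\ov{z^l}+\langle\d z^j,\d z^l\rangle
\]
of the $r$ vectors $(z^j,\d z^j)\in\mathbb{C}^{m+1}$. It is bounded in $L^2$ and bounded on $\supp\chi$, and its mean tends to the identity. By \eqref{hessz}, $\chi\nabla N\to0$ in $L^2$. The Poincar\'e inequality $\lambda_1\geq m$, applied to $\chi N$, shows that $N\to\mathrm{Id}$ in measure. Therefore $r\leq m+1$.
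\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The optimality of the index is shown in Section 7. For the rest it suffices to argue along subsequences. By Proposition \ref{coord} we have $d=2m+2$, and we keep the notation of its proof.

\emph{Step 1. The curvature.} The function $y=|N-\mathrm{Id}|+|\ov\partial_bz|$ tends to $0$ in measure, and $\chi\nabla y\to0$ in $L^2$. Multiply $\chi$ by $(1-y/\delta_\nu)_+$, where $\delta_\nu\to0$ slowly. Then $\chi$ is still a cutoff, and $y\to0$ uniformly on $\supp\chi$. The matrix with rows $(z^j,\d z^j)$ is now square. So its columns
\begin{equation}\label{frame}
z,\ z_1,\ \dots,\ z_m\in\mathbb{C}^{m+1}
\end{equation}
are orthonormal up to a uniform $o(1)$ on $\supp\chi$. There every unit $(1,0)$-form is a bounded real combination of $\d\phi_1,\dots,\d\phi_d$. Since $L\geq0$, \eqref{small} gives $\int_{\supp\chi}|L|\to0$. Separating the linear and antilinear parts of $L$, we get
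\begin{equation}\label{curv}
\int_{\supp\chi}|A|+|R_{\alpha\ov\beta}-(m+1)\delta_{\alpha\beta}|\to0 .
\end{equation}

\emph{Step 2. Polynomials.} Let $\Delta_S$ be the sublaplacian of $\Sp$, written as an operator with polynomial coefficients on $\mathbb{C}^{m+1}$. In $L^1$ we have $\Delta_bz+mz\to0$ and $\langle\d z^j,\d z^l\rangle+z^j\ov{z^l}\to\delta_{jl}$. By the chain rule, every polynomial $P$ in $z,\bar z$ satisfies
\begin{equation}\label{poly}
\Delta_b(P(z))-(\Delta_SP)(z)\to0\quad\text{in }L^1 .
\end{equation}
The corresponding statement holds for inner products of gradients of polynomials. The map $z$ is bounded and $|z|\to1$ in measure. So any limit of the distribution of $z$ is a probability measure on the sphere which annihilates every $\Delta_SP$. It is therefore the uniform measure. The min-max principle now gives $\limsup\lambda_k\leq\lambda_k(\Sp)$.

Let $Y_a$ be a real orthonormal basis of $L^2(\Sp)$ consisting of polynomial eigenfunctions, with eigenvalues $\Lambda_a$. We may assume that $\lambda_k\to\ell_k$ and $\int\phi_kY_a(z)\to c_{ka}$. By \eqref{poly} and \eqref{bounds}, $(\ell_k-\Lambda_a)c_{ka}=0$. The functions $Y_a(z)$ have bounded energy, and $\lambda_k\to\infty$ uniformly. Hence the sequences $c_a=(c_{ka})_k$ are orthonormal in $l^2$. It remains to prove that they are complete.

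Suppose not. Let $\ell>0$ be the least number such that the finite-dimensional coordinate subspace indexed by $\{k:\ell_k=\ell\}$ is not spanned by the $c_a$. Call an $L^2$-bounded sequence $h$ \emph{null} if $\int hP(z)\to0$ for all polynomials $P$. Every $\phi_k$ with $\ell_k<\ell$ is asymptotic in $L^2$ to a polynomial in $z$. Hence
\begin{equation}\label{null}
\liminf\left(\|\nabla h\|_2^2-\ell\|h\|_2^2\right)\geq0\quad\text{for all null }h.
\end{equation}
Moreover there is a real null $u$ with $\|u\|_2=1$ in the span of the $\phi_k$ with $\ell_k=\ell$. In the rest of the proof $B,E,f,p$ belong to this $u$.

\emph{Step 3. The Reeb derivative of $u$.} For $K\geq2$ take $\omega=\chi^2/(1+p/K)$ in \eqref{Reeb}. By \eqref{dp},
\[
\bar f\omega_\alpha u_{\ov\alpha}=-\frac{p}{K+p}\,\omega\bar f^2+O\left(\sqrt\omega\,|f|\,(|B|+|E|+\sqrt K|\nabla\chi|)\right).
\]
Take real parts and use $\Re\bar f^2=2(\Re f)^2-|f|^2$. Since $m-p/(K+p)\geq1$, we obtain
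\[
\int\omega|f|^2\leq C\int(\Delta_bu)^2+|B|^2+|E|^2+K|\nabla\chi|^2+K\chi^2|A| .
\]
Thus $\limsup\int_{\{p\leq K\}}\chi^2|f|^2\leq C$, with $C$ independent of $K$.

Let $\vartheta_K(p)$ be $1$ for $p\leq\sqrt K$, $0$ for $p\geq K$, and linear in $\log p$ in between. Put $\tilde\chi=\chi\vartheta_K(p)$. By \eqref{dp},
\[
\limsup\int(1+p)|\nabla\tilde\chi|^2\leq C(\log K)^{-2}.
\]
Now let $K=K_\nu\to\infty$ slowly. Then $\tilde\chi$ is a cutoff, $\|\tilde\chi f\|_2\leq C$ and $\int(1+p)|\nabla\tilde\chi|^2\to0$. We can also arrange that \eqref{hessz} and \eqref{curv} remain true after multiplication by $K_\nu$. Then \eqref{Reeb} with $\omega=\tilde\chi^2$ gives $\liminf\Re\int\tilde\chi^2\bar f^2\geq0$. This means that
\begin{equation}\label{fbound}
\limsup\int\tilde\chi^2|f|^2\leq\frac{\ell^2}{2m^2}.
\end{equation}

\emph{Step 4. Lowering the eigenvalue.} Put $a=\ell/m$ and
\[
h^j=a\,\ov{z^j}u+\langle\d u,\d z^j\rangle .
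\]
Up to $o(1)$ in $L^1$, the second term is the bilinear product $\nabla u\cdot\nabla\ov{z^j}$. Integration by parts and Step 2 show that $h^j$ is null. Hence so is $\tilde\chi h^j$. By \eqref{hessz} we have, up to errors whose products with $\tilde\chi$ tend to $0$ in $L^2$,
\[
h_\beta=(a-1)u_\beta\,\bar z+B_{\alpha\beta}\,\ov{z_\alpha},\qquad
h_{\ov\beta}=au_{\ov\beta}\,\bar z+\left(E_{\alpha\ov\beta}+(f+au)\delta_{\alpha\beta}\right)\ov{z_\alpha}.
\]
Note that $f+au=-\bar f+o(1)$ and $\int p\to\ell/2$. The vectors \eqref{frame} are almost orthonormal, so $\|\tilde\chi h\|_2^2\to a^2+\ell/2$. By \eqref{Gr} and \eqref{fbound},
\begin{align*}
\|\nabla(\tilde\chi h)\|_2^2&=\int\tilde\chi^2\left(|B|^2+|E|^2+(2a^2-2a+1)p+m|f|^2\right)+o(1)\\
&\leq\frac{m+1}{2m}(\ell^2-m\ell)+(2a^2-2a+1)\frac\ell2+\frac{\ell^2}{2m}+o(1)\\
&=\ell\left(a^2+\frac\ell2\right)-\frac{m\ell}2+o(1).
\end{align*}
This contradicts \eqref{null}.
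\end{proof}

\begin{remark}\label{compl}
The completeness just proved has the following consequence. If $h$ is bounded in $W^{1,2}$, then along a subsequence there is $F\in L^2(\Sp)$ such that $\|h-P(z)\|_2\to\|F-P\|_2$ for every polynomial $P$.
\end{remark}

\section{Proof of Lemma \ref{mainlem}}

We begin with two facts about a single function.

\begin{lemma}\label{one}
If $u$ is almost extremal, then $\int u^3\to0$, and $|\{p>K\}|\to0$ for some constant $K$.
\end{lemma}

\begin{proof}
By \eqref{dp}, $\Re(pu_{\ov\alpha})_{,\alpha}=-\frac{m+1}2up+O(pD)$. Hence $\int up\to0$, and $m\int u^3=4\int up+o(1)\to0$.

The function $G=u^2+4p$ satisfies $\Re G_\alpha u_{\ov\alpha}=O(pD)$. Let $\vartheta\geq0$ be smooth, equal to $0$ on $[0,C_1]$ and to $1$ on $[C_1+1,\infty)$. Integrating the divergence of $\vartheta(G)uu_{\ov\alpha}$ gives
\[
\int\vartheta(G)\left(p+\tfrac12u\Delta_bu\right)\to0 .
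\]
If $C_1$ is large, the second factor is at least $1$ where $G\geq C_1$, by \eqref{bounds}.
\end{proof}

Let $u^1=u$, and choose an almost extremal $u^2\perp u^1$ with $\|u^2\|_2=1$. Write $f_j=f(u^j)$, $|f|=|f_1|+|f_2|$, $D=D(u^1)+D(u^2)$, $\sigma^j=\d u^j$ and $H_{jl}=\langle\sigma^j,\sigma^l\rangle$. Define
\begin{gather*}
\tau=H_{11}+H_{22},\qquad\psi_{\alpha\beta}=\sigma^1_\alpha\sigma^2_\beta-\sigma^1_\beta\sigma^2_\alpha,\qquad\Omega=\Im H_{12},\\
s=\det H=\tfrac12\textstyle\sum|\psi_{\alpha\beta}|^2,\qquad t=\Omega^2,\\
\xi=f_1\sigma^2-f_2\sigma^1,\qquad\eta=\bar f_1\sigma^2-\bar f_2\sigma^1,\qquad\Xi^2=|\xi|^2+|\eta|^2 .
\end{gather*}
The two gradients are independent exactly where $s+t=\det\Re H$ is positive. We have
\begin{equation}\label{sum}
\xi+\eta=\tfrac1m\left((\Delta_bu^1)\sigma^2-(\Delta_bu^2)\sigma^1\right)=O(\sqrt\tau).
\end{equation}
With $x_j=\langle\xi,\sigma^j\rangle$ and $y_j=\langle\sigma^j,\eta\rangle$, the definitions give
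\begin{equation}\label{alg}
f_j\psi_{\alpha\beta}=\sigma^j_\alpha\xi_\beta-\sigma^j_\beta\xi_\alpha,\qquad2\ii\Omega f_j=y_j-x_j .
\end{equation}
In particular
\begin{equation}\label{fXi}
|f|\sqrt{s+t}\leq C\sqrt\tau\,\Xi .
\end{equation}
Differentiating, we find up to errors $O(\sqrt\tau D)$ that
\begin{equation}\label{first}
\begin{gathered}
\psi_{\alpha\beta,\gamma}=0,\qquad\psi_{\alpha\beta,\ov\gamma}=\delta_{\alpha\gamma}\xi_\beta-\delta_{\beta\gamma}\xi_\alpha,\\
\Omega_\gamma=\tfrac{\ii}2\eta_\gamma,\qquad\tau_\gamma=\textstyle\sum_j\bar f_j\sigma^j_\gamma .
\end{gathered}
\end{equation}
Put
\[
X_{\ov\gamma}=\xi_\beta\ov{\psi_{\gamma\beta}},\qquad Y_{\ov\gamma}=-\ii\Omega\,\ov{\eta_\gamma}.
\]
These equal $s_{\ov\gamma}$ and $t_{\ov\gamma}$ up to $O(\tau^{3/2}D)$. Clearly $|Y|^2=t|\eta|^2$. Also $|X|^2=s|\xi|^2$, because $\xi$ lies in the span of $\sigma^1,\sigma^2$.

\begin{lemma}\label{divs}
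We have
\begin{align*}
X_{\ov\gamma,\gamma}&=(m-1)|\xi|^2-2s+\mathcal R,\\
Y_{\ov\gamma,\gamma}&=\tfrac{m+1}2|\eta|^2-\tfrac m2|\xi|^2-2t+\mathcal R,
\end{align*}
where each remainder satisfies, for every Lipschitz function $\omega$,
\begin{equation}\label{rem}
\begin{split}
\Big|\int\omega\mathcal R\Big|\leq{}&C\int|\omega|\left(\sqrt\tau\,\Xi+\tau D+\tau^{3/2}\right)D\\
&+C\int|\nabla\omega|\sqrt{\tau(s+t)}\,D .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta$ be the tensor product of $\nabla u^j$ with $\ov\psi$ or $\Omega$. By \eqref{fXi} and \eqref{first}, $|\nabla\Theta|\leq C(\sqrt\tau\,\Xi+\tau D)$. Integration by parts shows that any contraction of $\Theta$ with $\nabla B(u^l)$ or $\nabla E(u^l)$ satisfies \eqref{rem}. So does any term $O(\sqrt\tau\,\Xi D+\tau^{3/2}D)$. We compute modulo such terms. By \eqref{df},
\begin{equation}\label{dfj}
(f_j)_\gamma=-\sigma^j_\gamma+\ii A_{\gamma\alpha}u^j_{\ov\alpha}-\tfrac1{m-1}e_\gamma(u^j)+O(D).
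\end{equation}

In $X_{\ov\gamma,\gamma}$, the derivative of $\ov\psi$ contributes $(m-1)|\xi|^2$. Since $B$ is symmetric, the derivative of $\xi$ contributes
\[
\left((f_1)_\gamma\sigma^2_\beta-(f_2)_\gamma\sigma^1_\beta\right)\ov{\psi_{\gamma\beta}} .
\]
Here the first term of \eqref{dfj} gives $-2s$. The torsion terms are remainders, because \eqref{curl} gives
\[
\ii A_{\alpha\gamma}\sigma^l_\beta\,\ov{\psi_{\gamma\beta}}=B_{\alpha\beta,\gamma}(u^l)\,\ov{\psi_{\gamma\beta}} .
\]

In $Y_{\ov\gamma,\gamma}$, the derivative of $\Omega$ contributes $|\eta|^2/2$. The rest is
\[
-\ii\Omega\left((f_1)_\gamma u^2_{\ov\gamma}-(f_2)_\gamma u^1_{\ov\gamma}+m(f_1\bar f_2-f_2\bar f_1)\right).
\]
The torsion terms cancel by the symmetry of $A$, and we are left with $-2t+2m\Omega\Im(f_1\bar f_2)$. Finally $|\eta|^2-|\xi|^2=4\Omega\Im(f_1\bar f_2)$.
\end{proof}

By Lemma \ref{one} we can fix $K\geq1$ such that $|\{\tau>K\}|\to0$.

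\begin{lemma}\label{tail}
We have $\int_{\{2K\leq\tau\leq3K\}}\Xi^2\to0$ and $\int_{\{\tau\leq3K\}}\Xi^2\leq C$.
\end{lemma}

\begin{proof}
Let $V=X+Y$. By Lemma \ref{divs} and \eqref{sum},
\[
V_{\ov\gamma,\gamma}=(m-\tfrac12)|\xi|^2+O(\sqrt\tau\,\Xi+\tau^2)+\mathcal R .
\]
By \eqref{alg} and \eqref{first},
\[
\tau_\gamma V_{\ov\gamma}=\tau|\xi|^2+\sum_j\left(-|x_j|^2+\tfrac12|y_j|^2-\tfrac12\bar x_jy_j\right)+O(\tau^{3/2}\Xi D).
\]
Since $y_j=-\bar x_j+O(\tau)$, the real part is $W+O(\tau^{3/2}\Xi(1+D))$, where
\[
0\leq W=\tau|\xi|^2-\sum_j(\Im x_j)^2\leq\tau|\xi|^2 .
\]
For use in \eqref{rem}, note that \eqref{fXi} gives $|\nabla\tau|\sqrt{\tau(s+t)}\leq C\tau(\sqrt\tau\,\Xi+\tau D)$.

Take $\omega=\vartheta(\tau)^2/\tau$, where $\vartheta$ is smooth and nondecreasing, $0$ on $[0,K]$ and $1$ on $[2K,\infty)$. Then $\tau\omega'\geq-\omega$ and $|\omega'|\leq C\vartheta/\tau^2$. Integrating the divergence of $\omega V$ gives
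\[
(m-\tfrac32)\int\omega|\xi|^2\leq C\int_{\{\tau>K\}}\sqrt\omega\,\Xi\,(1+D)+\tau+D^2 .
\]
We have $m\geq2$ and $\Xi^2\leq C(|\xi|^2+\tau)$. Therefore
\[
\int\omega\,\Xi^2\leq C\int_{\{\tau>K\}}\tau+D^2\to0
\]
by \eqref{bounds} and \eqref{small}. This is the first claim.

Now let $0\leq\zeta\leq1$ be a smooth function of $\tau$, equal to $1$ for $\tau\leq2K$ and to $0$ for $\tau\geq3K$. Integrate the divergence of $\zeta^2V$. The terms containing $\nabla\zeta$ tend to zero by the first claim, and the second claim follows.
\end{proof}

Keep this $\zeta$, and let $F$ be a fixed smooth function on $[0,\infty)$. Integrating the divergences of $\zeta^2F(s)X$ and $\zeta^2F(t)Y$, we obtain from Lemmas \ref{divs} and \ref{tail}
\begin{gather}
\int\zeta^2\left[\left((m-1)F(s)+sF'(s)\right)|\xi|^2-2sF(s)\right]\to0,\label{I1}\\
\int\zeta^2\left[\left(\tfrac{m+1}2F(t)+tF'(t)\right)|\eta|^2-\tfrac m2F(t)|\xi|^2-2tF(t)\right]\to0.\label{I2}
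\end{gather}

\begin{lemma}\label{rank}
There is no subsequence along which $s+t\to0$ in measure.
\end{lemma}

\begin{proof}
Suppose there is one. Taking $F=1$ above gives $\zeta\Xi\to0$ in $L^2$. By \eqref{sum} and \eqref{bounds},
\[
v=u^1\nabla u^2-u^2\nabla u^1\to0\quad\text{in }L^2 .
\]
Let $U=(u^1,u^2)$. Let $\Psi$ be positively homogeneous of degree one on $\mathbb{R}^2$ and smooth away from $0$. Multiply $\Delta_bu^j$ by $(\Psi\Psi_j)(U)$, sum over $j$ and integrate. Euler's relation gives
\[
\int|\nabla\Psi(U)|^2-m\Psi(U)^2=-\int_{\{U\neq0\}}(\Psi\Psi_{jl})(U)\,\nabla u^j\cdot\nabla u^l+o(1).
\]
The Hessian of $\Psi$ annihilates the radial direction, so the last integrand is $O(|v|^2/|U|^2)$. Its integral over $\{|U|\geq\delta\}$ tends to zero. Its integral over $\{|U|<\delta\}$ is at most
\[
C\sum_j\int_{\{|u^j|<\delta\}}|\nabla u^j|^2\leq C\delta,
\]
as one sees by multiplying $\Delta_bu^j$ by the truncation of $u^j$ at $\pm\delta$. Hence $\|\nabla\Psi(U)\|_2^2-m\|\Psi(U)\|_2^2\to0$.

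Let $\varpi$ be a limit of the distributions of $U$. By (G), \eqref{bounds} and Lemma \ref{one}, $\int\Psi\,d\varpi=0$ implies $\int\Psi^3d\varpi=0$. The measure $\varpi$ has mean zero and identity covariance, so its support meets at least three open rays from the origin. Choose three nonnegative functions $\Psi^{(k)}$ as above with $\int\Psi^{(k)}d\varpi=1$, whose supports meet only at $0$. Put $c_k=\int(\Psi^{(k)})^3d\varpi>0$. Then $\sum a_k^3c_k=0$ whenever $\sum a_k=0$. The choices $(1,-1,0)$, $(1,0,-1)$ and $(2,-1,-1)$ give a contradiction.
\end{proof}

\begin{lemma}\label{cap}
Along a subsequence, for each large integer $n$ there are Lipschitz functions $0\leq\chi_n\leq1$, supported in $\{\tau\leq3K,\ s+t\geq4^{-n}\}$, with
\[
\limsup_\nu\|1-\chi_n\|_{W^{1,2}}^2\leq C/n .
\]
\end{lemma}

\begin{proof}
Suppose first that $|\{s>c\}|\geq c$ for some $c>0$. Take $F(s)=1/(s+\delta)$ in \eqref{I1}. Then $(m-1)F+sF'\geq\delta/(s+\delta)^2$, and so
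\begin{equation}\label{dyadic}
\limsup\int_{\{s\leq\delta\}}\zeta^2|\xi|^2\leq8\delta\quad\text{for every }\delta>0 .
\end{equation}
Let $\vartheta_n(s)$ be $0$ for $s\leq4^{-n}$, $1$ for $s\geq2^{-n}$, and linear in $\log s$ in between. Put $\chi_n=\zeta\vartheta_n(s)$. On $\supp\zeta$ we have $|\nabla s|^2\leq C(s|\xi|^2+D^2)$. Summing \eqref{dyadic} over $n$ dyadic intervals gives
\[
\limsup\int\zeta^2|\nabla\vartheta_n(s)|^2\leq C/n .
\]
By \eqref{fXi} and Lemma \ref{tail}, $\vartheta_n(s)\nabla\zeta\to0$ in $L^2$. For large $n$ we have $\chi_n=1$ on a set of measure at least $c/2$. The Poincar\'e inequality finishes this case.

Otherwise $s\to0$ in measure, and $\zeta\xi\to0$ in $L^2$ by \eqref{I1}. By Lemma \ref{rank} we may assume $|\{t>c\}|\geq c$. The same argument then applies with $t$, $\eta$ and \eqref{I2}.
\end{proof}

We now finish the proof of Lemma \ref{mainlem}. Put $Q_{jl}=\ii A_{\alpha\beta}u^j_{\ov\alpha}u^l_{\ov\beta}$. On $\{\tau\leq3K\}$, write $\equiv$ for equality modulo $O(D)$ and modulo contractions of $\nabla B(u^l)$, $\nabla E(u^l)$ or their conjugates with polynomials in $\nabla u^1,\nabla u^2$. Contracting \eqref{curl} for $u^l$ with $u^1_{\ov\alpha}u^2_{\ov\beta}u^1_{\ov\gamma}$ gives
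\begin{equation}\label{QH}
Q_{11}H_{l2}\equiv Q_{12}H_{l1},\qquad l=1,2.
\end{equation}
Eliminating $Q_{12}$ gives $sQ_{11}\equiv0$. By \eqref{div} we have $\langle L\sigma^j,\sigma^l\rangle\equiv0$. Symmetrizing in $j,l$ and taking imaginary parts gives $\Im Q_{jl}\equiv0$. The imaginary part of \eqref{QH} with $l=1$ then gives $\Omega\Re Q_{11}\equiv0$. Thus
\[
(s+t)\Re Q_{11}\equiv0 .
\]
Multiply by $\chi_n^2/(s+t)$ and integrate by parts. For fixed $n$, the horizontal Hessians of $u^1,u^2$ are bounded in $L^2(\supp\chi_n)$, by \eqref{fXi} and Lemma \ref{tail}. Hence $\Re\int\chi_n^2Q_{11}\to0$.

The real part of \eqref{Reeb} with $\omega=\chi_n^2$ now gives
\[
\int\chi_n^2u_0^2\leq\int\chi_n^2u^2+C\|\chi_nf_1\|_2\|\nabla\chi_n\|_2+o(1).
\]
Letting $n=n_\nu\to\infty$ slowly, we obtain a cutoff $\chi$, supported in $\{\tau\leq3K\}$, with $\limsup\|\chi u_0\|_2\leq1$.

By Lemma \ref{conj} and the Poincar\'e inequality, $\limsup\|w\|_2\leq1$. Since $mu_0=2\Re(-\ii u_{\alpha,\ov\alpha})$, Lemma \ref{conj} also gives
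\[
m\int\chi^2u_0w=2\Re\int\ii u_\alpha(\chi^2w)_{\ov\alpha}=-2\int\chi^2|\d u|^2+o(1)\to-m .
\]
Therefore $\|\chi(u_0+w)\|_2\to0$ and $\|w\|_2\to1$. \qed

\section{The case of bounded torsion}

To prove Theorem \ref{sphere}, take a sequence as in Theorem \ref{Main} with $|A|\leq\Lambda$. We must show that, along a subsequence, the volumes converge to $\Vol(\Sp)$ and $M_\nu$ is diffeomorphic to $\Sp$. Constants may now depend on $\Lambda$.

Let $n=2m+1$ and $g=\frac12d\theta(\cdot,J\cdot)+\theta^2$. This is the unit round metric on the model. Its Laplacian is $\Delta_g=2\Delta_b+T^2$, and its volume form $dV$ is a fixed multiple of $\theta\wedge(d\theta)^m$. The Nash inequality, and hence \eqref{ultra}, also holds for $g$.

The Levi-Civita connection $\widetilde\nabla$ differs from the Tanaka-Webster connection by a parallel tensor and a tensor linear in $A$ (see \cite[Proposition 1]{LW} and \cite{DT}). So $Ric_g$ is the sum of the Webster Ricci tensor, contractions of first derivatives of $A$ with parallel tensors, and bounded terms. The first summand is nonnegative by \eqref{hyp}. The second is trace-free, and up to bounded terms it is the divergence of a bounded tensor. Thus the scalar curvature of $g$ is at least $-C$. Moreover, for all vector fields $V$ and all $\omega\geq0$,
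\begin{equation}\label{weakRic}
\int\omega\,Ric_g(V,V)\geq-C\int\omega|V|^2+\omega|V||\widetilde\nabla V|+|d\omega||V|^2 .
\end{equation}

\begin{lemma}\label{map}
There are smooth maps $Z:M\to\mathbb{R}^{n+1}$ such that $Z-z\to0$ in $H^1(g)$, $|dZ|\leq C$ and $|Z|\to1$ uniformly. The distance from $dZ$ to the orientation preserving isometries $TM\to Z^\perp$ tends to $0$ in measure.
\end{lemma}

\begin{proof}
By \eqref{curv}, $A\to0$ in $L^2$. So \eqref{Reeb} with $\omega=1$ gives $\|u_0\|_2-\|u\|_2\to0$ for almost extremal $u$. Together with \eqref{J}, this shows that $z_0-\ii z\to0$ in $L^2$, with no cutoff. For $h$ bounded in $H^1(g)$ it follows that
\[
\int h_0z_0=-\ii\int hz_0+o(1)=\int hz+o(1).
\]
Hence $(\Delta_g+n)z\to0$ in $H^{-1}(g)$. Let $Z$ be the projection of $z$ onto the eigenvalues of $-\Delta_g$ in $[n-\delta_\nu,n+\delta_\nu]$, where $\delta_\nu\to0$ slowly. Then $Z-z\to0$ in $H^1(g)$. The claim about isometries follows from \eqref{frame}.

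By \eqref{ultra}, $Z$ is a combination of boundedly many bounded eigenfunctions $\phi$. Multiply Bochner's formula for $\phi$ by $|d\phi|^{2k}$ and use \eqref{weakRic}. This gives
\[
\int\left|d|d\phi|^{k+1}\right|^2\leq C(k+1)^4\int|d\phi|^{2k+2}\qquad(k\geq0).
\]
Moser iteration yields $|dZ|\leq C$. Now $\Delta_g|Z|^2$ is bounded, so \eqref{ultra} gives
\[
\||Z|^2-1\|_\infty\leq Ct+Ct^{-N}\||Z|^2-1\|_2\qquad(0<t\leq1).
\]
Thus $|Z|\to1$ uniformly.
\end{proof}

In particular the degree $k_\nu$ of $Z/|Z|$ satisfies $k_\nu\Vol(\mathbb{S}^n)=(1+o(1))\Vol(M)$, and so $k_\nu\geq1$. Define
\[
\mu_0(g,\tau)=\inf_{\int\phi^2dV=1}\int\left(4\tau|d\phi|^2-\phi^2\log\phi^2\right)dV-\frac n2\log(4\pi\tau)-n .
\]
This is Perelman's entropy $\mu(g,\tau)$ without its scalar curvature term. On any fixed closed manifold both tend to $0$ as $\tau\to0$ \cite{Pe}.

\begin{lemma}\label{entropy}
We have $k_\nu=1$ for large $\nu$. For each $\delta>0$ there is $\tau_1>0$ such that $\mu(g,\tau)\geq-\delta$ for all $\tau\leq\tau_1$ and all large $\nu$.
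\end{lemma}

\begin{proof}
Fix $\tau_1\leq1$. Take minimizers $\phi$ for $\mu_0(g,\tau_1)$, rescaled so that $\|\phi\|_2=1$. By Lemma \ref{ent} they are bounded in $H^1(g)$, hence in $L^q$. Let $F$ be their limit in the sense of Remark \ref{compl}. The $L^q$ bound gives $\int\phi^2\log\phi^2\to\int F^2\log F^2$. For every real polynomial $P$,
\[
\int\langle d\phi,d(P(Z))\rangle=-\int\phi\,\Delta_g(P(Z))\to-\int F\,\Delta_{\mathbb{S}^n}P,
\]
and $\|d(P(Z))\|_2\to\|dP\|_2$. Hence $\|dF\|_2\leq\liminf\|d\phi\|_2$, and
\begin{equation}\label{top}
\mu_0(g,\tau_1)\geq\log k_\nu+\mu_0(\mathbb{S}^n,\tau_1)-o(1).
\end{equation}

Next let $\rho=(4\pi\tau)^{-n/2}e^{-h}$ solve $\partial_\tau\rho=\Delta_g\rho$ on an interval in $(0,1]$, with $\int\rho\,dV=1$. Put
\[
\mathcal W=\int(\tau|dh|^2+h-n)\rho\,dV,\qquad\Sigma=\int\Big|\widetilde\nabla^2h-\frac g{2\tau}\Big|^2\rho\,dV .
\]
Ni's formula \cite{Ni} states that $\mathcal W'=-2\tau(\Sigma+\int Ric_g(dh,dh)\rho\,dV)$. Integration by parts gives
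\[
\int|dh|^4\rho\,dV\leq C\int|\widetilde\nabla^2h|^2\rho\,dV\leq C(\Sigma+\tau^{-2}).
\]
So \eqref{weakRic} with $\omega=\rho$ yields
\[
\mathcal W'\leq-2\tau\Sigma+C\tau(\Sigma+\tau^{-2})^{3/4}\leq C\tau^{-1/2}.
\]
Consequently $\mu_0(g,\tau)\geq\mu_0(g,\tau_1)-C\sqrt{\tau_1}$ for $\tau\leq\tau_1$. Combine this with \eqref{top} for small $\tau_1$. Letting $\tau\to0$ gives $k_\nu=1$. The second claim follows from $\mu\geq\mu_0-C\tau$.
\end{proof}

This proves the convergence of the volume. For the diffeomorphism we use B. Wang's form \cite[Theorem 1.2]{BW} of Perelman's pseudolocality theorem. Applied at every point of a closed manifold, it says the following. For small $\alpha>0$ there is $\delta(\alpha,n)>0$ such that, if $\mu(g,\tau)\geq-\delta$ for all $\tau\leq t$, then the Ricci flow $g_s$ of $g$ exists on $[0,t]$ and satisfies $|Rm|\leq\alpha/s$ and $\mathrm{inj}\geq\sqrt s/\alpha$.

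Fix a large $K$ and put $\alpha=K^{-3}$. By Lemma \ref{entropy} the theorem applies, for large $\nu$, with some fixed $t\leq K^{-3}$. The scalar curvature stays above $-C$. Let $Z_s$ solve $\partial_sZ_s=\Delta_{g_s}Z_s$ with initial value $Z$. For each unit vector $a$, the function $|d(a\cdot Z_s)|^2$ is a subsolution of the heat equation along the flow. By the maximum principle,
\[
|dZ_s|\leq C,\qquad1-Cs-o(1)\leq|Z_s|\leq1+o(1).
\]
The integral of $(|d(a\cdot Z_s)|^2-1)_+$ tends to $0$ at $s=0$, and hence also at $s=t$. On $[t/2,t]$ the geometry is bounded independently of $\nu$, so $Z_t$ has bounded second derivatives. It follows that $|d(a\cdot Z_t)|\leq1+o(1)$ uniformly. Thus for large $\nu$ the map
\[
\Phi=Z_t/|Z_t|:(M,g_t)\to\mathbb{S}^n
\]
has degree one, is $(1+Ct)$-Lipschitz, and satisfies $|\Phi-Z_t|\leq Ct$.

Let $r=K\sqrt t$. Given $x\in M$, put $\varphi(y)=\exp(-\sqrt{1+|y-\Phi(x)|^2/r^2})$ on $\mathbb{R}^{n+1}$. The gradient of $\varphi$ is at most $\varphi/r$ and its Hessian is at most $C\varphi/r^2$. Hence
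\[
\frac d{ds}\int\varphi(Z_s)\,dV_s\leq Cr^{-2}\int\varphi(Z_s)\,dV_s .
\]
At $s=0$ the integral is $\int_{\mathbb{S}^n}\varphi\,dV+o(1)$, uniformly in $x$. So for large $\nu$,
\[
\int\varphi(\Phi)\,dV_t\leq(1+CK^{-2})\int_{\mathbb{S}^n}\varphi\,dV .
\]
Since $\Phi$ has degree one, $\int\varphi(\Phi)\det d\Phi\,dV_t=\int_{\mathbb{S}^n}\varphi\,dV\leq Cr^n$. The function $(1+Ct)^n-\det d\Phi$ is nonnegative, and $\varphi(\Phi)\geq1/C$ on $B(x,r)$. Therefore
\[
r^{-n}\int_{B(x,r)}|1-\det d\Phi|\,dV_t\leq CK^{-2}\quad\text{for every }x\in M.
\]

Now let $K\to\infty$, taking $\nu$ large for each $K$, and rescale the domain and the target by $1/r$. The balls $B(x,r)$ converge to the Euclidean unit ball. For any choice of centers, $\Phi$ subconverges uniformly to a $1$-Lipschitz map into $\mathbb{R}^n$. By the weak continuity of Jacobians, the limit has Jacobian $1$. Its differential therefore lies in $SO(n)$ almost everywhere, and it is a rigid motion \cite{R}.

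So $\Phi$ is within $o(r)$ of a rigid motion on every ball of radius $r$. Let $\widehat\Phi$ be the average of $\Phi$ against a smooth radial kernel supported at scale $r/2$. Then $d\widehat\Phi$ is everywhere close to an isometry onto $\widehat\Phi^\perp$. Hence $\widehat\Phi/|\widehat\Phi|:M\to\mathbb{S}^n$ is a covering map, and thus a diffeomorphism. This proves Theorem \ref{sphere}.

\section{Examples}

The sphere gives $d=2m+2$. The two propositions below give the other values. They complete the proofs of Theorems \ref{mult} and \ref{Main}.

\begin{proposition}\label{exone}
There is a sequence satisfying \eqref{hyp} with $d=1$.
\end{proposition}

\begin{proof}
Fix $\kappa>1$. Write $w=x+\ii y$, and put $a_0=1-x^2-\kappa y^2$ and $\mathcal D=\{a_0>0\}$. In this proof $D$ is the Euclidean derivative.

Let $F$ be a Riemann map of the ellipse $\mathcal D$ onto the disc, and put $b_0=(1-|F|^2)/|F'|$. This is a smooth defining function with $-(\log b_0)_{w\bar w}=b_0^{-2}$, and $|(b_0)_w|=1$ on $\partial\mathcal D$. Also $(b_0)_{ww}=-\frac12S_Fb_0$, where $S_F$ is the Schwarzian derivative. So on $\partial\mathcal D$ the Hessian of $b_0$ is a multiple of the identity. The multiple is negative because $\partial\mathcal D$ has positive curvature.

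Fix $\beta$ so large that $\beta b_0\geq a_0$, and that $D^2(\beta b_0)\leq-2\kappa$ wherever $\beta b_0\leq3$. For small $\varepsilon$ let $a$ be the regularized minimum of $\beta b_0$ and $a_0+\varepsilon$, smoothed only where they differ by less than $\varepsilon/2$. Then $a=\beta b_0$ near $\partial\mathcal D$, $D^2a\leq D^2a_0\leq-2$, and $a\to a_0$ uniformly as $\varepsilon\to0$.

Put $b=a/\beta$. Solve $h_{w\bar w}=-b^{-2}-(\log b)_{w\bar w}$, whose right side has compact support in $\mathcal D$. Then $\rho=be^h$ is a smooth defining function with $-(\log\rho)_{w\bar w}=b^{-2}$. Define
\[
M=\{(w,\zeta)\in\ov{\mathcal D}\times\mathbb{C}^m:|\zeta|^2=\rho(w)\},\qquad\theta=\beta^{-1}e^{-h}\,\ii\ov\partial(|\zeta|^2-\rho).
\]
This is a closed strictly pseudoconvex pseudohermitian manifold.

Where $\zeta\neq0$ we have $\theta=e^v\theta_1$, with $e^v=b/\beta$ and $\theta_1=\ii\ov\partial\log(|\zeta|^2/\rho)$. The form $\theta_1$ is torsion-free. Its transverse metric is the product of $b^{-2}|dw|^2$ and the Fubini-Study metric of $\mathbb{CP}^{m-1}$. The Ricci eigenvalues of these factors are $2b^2(\log b)_{w\bar w}$ and $m$. In a unitary frame for $\theta_1$, the transformation laws in \cite{Lee} give the torsion $\ii(v_{\alpha,\gamma}-v_\alpha v_\gamma)$ and change the Ricci tensor by
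\[
-(m+2)v_{\alpha,\ov\gamma}-\left(v_{\sigma,\ov\sigma}+(m+1)|\d v|^2\right)\delta_{\alpha\gamma}.
\]
Pass to a unitary frame for $\theta$ whose first vector points in the $w$ direction. Up to conjugation the nonzero components are
\begin{gather*}
R_{1\bar1}=-(m+1)a_{w\bar w},\qquad|A_{11}|=|a_{ww}|,\\
R_{\alpha\ov\alpha}=-a_{w\bar w}+m\,\frac{\beta^2-|a_w|^2}{a}\qquad(\alpha>1).
\end{gather*}
The inequality $D^2a\leq-2$ says that $-a_{w\bar w}-|a_{ww}|\geq1$. It also shows that $|a_w|^2+a$ is nondecreasing along the flow of $-Da$. On $\partial\mathcal D$ this quantity equals $\beta^2$, so $\beta^2-|a_w|^2\geq a$. Hence \eqref{hyp} holds.

A real function $\phi(w)$ has $|\nabla\phi|^2=\frac a2|D\phi|^2$, and the volume projects to a multiple of $a^{m-1}dx\,dy$. The limiting operator $\frac12a_0^{1-m}\operatorname{div}(a_0^mD\,\cdot)$ sends $x$ to $-mx$ and $y$ to $-m\kappa y$. So, after subtracting means, the Rayleigh quotients of $x$ and $y$ tend to $m$ and $m\kappa$. In particular $\lambda_1\to m$.

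Pass to a subsequence with a limiting multiplicity $d$. Since $w$ is a CR function, $\d y=-\ii\d x$. If $d\geq2$, then (G) and \eqref{J} would force the Rayleigh quotient of $y$ to tend to $m$. Therefore $d=1$.
\end{proof}

\begin{remark}
Let $0\leq c<\frac{m+1}2$. In these examples $-a_{w\bar w}\geq(1+\kappa)/2$, so
\[
Ric(X,X)-c\,Tor(X,X)\geq\min(1,m+1-2c)\,\frac{1+\kappa}2\,|X|^2 .
\]
Yet $\lambda_1\to m$ for each $\kappa$. Letting $\kappa\to\infty$ and scaling, we see that the condition $Ric-c\,Tor\geq1$ implies no positive lower bound for $\lambda_1$ at all.
\end{remark}

\begin{proposition}
For $1\leq r\leq m$ there is a torsion-free sequence satisfying \eqref{hyp} with $d=2r$.
\end{proposition}

\begin{proof}
We use the Calabi ansatz. Put $q=m+1-r$ and $P=(1-x)^{r-1}x^{q-1}$ on $[0,1]$. Let $\vartheta$ be smooth and nonincreasing, with $\vartheta(0)=1$ and $\vartheta=0$ on $[1,\infty)$. Put
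\[
y(x)=q-(m+1)x+q\,\vartheta(x/\varepsilon)-c_\varepsilon,\qquad\Theta=P^{-1}\int_0^xyP,
\]
where $c_\varepsilon\to0$ is determined by $\int_0^1yP=0$. Then $\Theta$ is smooth on $[0,1]$, positive inside and zero at the ends. Moreover
\[
a_1:=-\Theta'(1)=-y(1)/r\to1,\qquad a_2:=\Theta'(0)=y(0)/q\to2 .
\]
Let $x(t)\in(0,1)$ solve $x'=\Theta(x)$, and let $\varphi'=x$. For $(w,\zeta)\in\mathbb{C}^r\times\mathbb{C}^q$ put
\[
t=a_2^{-1}\log|\zeta|^2-a_1^{-1}\log|w|^2,\qquad\varrho=a_1^{-1}\log|w|^2+\varphi(t).
\]
Near $x=0$, $\varphi$ is a smooth function of $e^{a_2t}$ with positive derivative. Near $x=1$ the same holds for $\varphi-t$ as a function of $e^{-a_1t}$. So $\varrho$ is smooth on $\mathbb{C}^{m+1}\setminus\{0\}$.

Take $M=\{\varrho=0\}$ and $\theta=\ii\ov\partial\varrho$. The Reeb field rotates $w$ and $\zeta$ with speeds $a_1$ and $a_2$, so $A=0$. Let $\omega_1=\ii\partial\ov\partial\log|w|^2$, $\omega_2=\ii\partial\ov\partial\log|\zeta|^2$ and $\omega_3=\Theta\,\ii\partial t\wedge\ov\partial t$. The transverse K\"ahler form is $\frac{1-x}{a_1}\omega_1+\frac x{a_2}\omega_2+\omega_3$. Its Ricci form is
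\[
r\omega_1+q\omega_2-\ii\partial\ov\partial\log(P\Theta)=\frac{y-y(1)}{a_1}\omega_1+\frac{y(0)-y}{a_2}\omega_2-y'\omega_3 .
\]
Since $y'\leq-(m+1)$, condition \eqref{hyp} holds.

As $T$ commutes with $\Delta_b$, it suffices, up to conjugation, to consider eigenfunctions with $\phi_0=\ii k\phi$ and $k\geq0$. On these, $-\Delta_b=2\Box_b+mk$, where $\Box_b\phi=-\phi_{\ov\alpha,\alpha}$. When $Ric\geq m+1$, every nonzero eigenvalue of $\Box_b$ is at least $m$ \cite[Theorem 4]{LSW}. So eigenvalues of $-\Delta_b$ below $2m$ come from CR functions. These extend holomorphically and are therefore weighted homogeneous polynomials. The monomial $w^I\zeta^{I'}$ has eigenvalue $m(a_1|I|+a_2|I'|)$. Hence $\lambda_{2r}\to m$ and $\liminf\lambda_{2r+1}\geq2m$.
\end{proof}

\end{document}
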